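\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bM}{\mathbb M}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\sM}{\mathsf M}
\newcommand{\rd}{\mathrm d}
\newcommand{\ri}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hess}{Hess}
\renewcommand{\Im}{\operatorname{Im}}
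\renewcommand{\Re}{\operatorname{Re}}

\title{Covering Numbers of Schatten Balls\\ via Spherical Integrals and Free Convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The number of Schatten $q$-balls of radius $\eps$ needed to cover the unit Schatten $p$-ball of $N\times N$ matrices, in the normalized norms, is exponential in $N^2$. We study the exact exponent, for real or complex matrices, self-adjoint or not. We prove
\begin{enumerate}
\item that the exponent exists and solves a variational problem, for all $p$ when $q=2$, and for all $p,q$ in the Hermitian case (up to countably many radii if $q=\infty$),
\item that if $p$ is an even integer, then for every $q$ and all radii below a threshold independent of $N$, the exponent equals the explicit lower bound given by the ratio of the volumes,
\item that for every other $p\in(0,\infty]$, the volume bound is too small by a factor $e^{cN^2}$, for every $q$ and every radius, unless the two balls coincide.
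\end{enumerate}
\end{abstract}

\section{Introduction}

Since the work of Kolmogorov and Tikhomirov \cite{KT}, covering numbers have been a basic measure of size in approximation theory, convex geometry and statistics. For the embeddings between finite dimensional $\ell_p$ spaces, the order of the entropy numbers goes back to Sch\"utt \cite{Sch}. Their matrix analogues, the embeddings $S_p^N\hookrightarrow S_q^N$ between Schatten classes, govern the estimation of approximately low rank matrices \cite{RT}. Hinrichs, Prochno and Vyb\'iral \cite{HPV} determined the entropy numbers of these embeddings for all $0<p,q\leq\infty$, up to factors depending on $p$ and $q$. When $n$ is of order $N^2$, their result reads
\begin{equation}\label{e:HPV}
e_n(S_p^N\hookrightarrow S_q^N)\asymp_{p,q}2^{-n/N^2}N^{1/q-1/p}.
\end{equation}
This is the regime in which a fixed number of bits is spent on each entry. In it the unspecified factor is as large as the term $2^{-n/N^2}$, so \eqref{e:HPV} does not determine the exponential growth rate of the covering numbers.

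Volumes are much better understood. Saint Raymond \cite{SR} proved that the rescaled volume radius of a Schatten ball converges, and Kabluchko, Prochno and Th\"ale \cite{KPT1,KPT2} computed the limit. Finer expansions and the volumes of intersections were studied recently in \cite{Son,WZ}. The ratio of two volumes is a lower bound for the covering number, but the usual upper bounds involve the volume of a Minkowski sum and are exponentially larger. Two questions remain: does the exponent converge, and is it ever equal to the volume bound? For two Euclidean balls both answers are positive, by a theorem of Rogers \cite{Rog}. To our knowledge, the questions were open for every other pair $(p,q)$.

For $\ell_p$ balls one would sort vectors by their empirical distribution and cover each class with a random code, as in rate distortion theory \cite{Ber,Don}. For matrices the classes are orbits of the orthogonal or unitary group, and one needs the probability that a randomly rotated matrix falls close to a given one. For the Euclidean distance, its Laplace transform is a spherical integral. The limit of these integrals was predicted by Matytsin \cite{Mat} and established in \cite{GZ,Gui,GH}. We pass from the integral to the probability by tilting and by differentiability of the limit, a technique used for full rank matrices by Belinschi, Guionnet and Huang \cite{BGH}. For the other distances we use the large deviation principle of Narayanan and Sheffield \cite{NS} for sums of Hermitian matrices.

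The answer to the second question depends on the arithmetic of $p$. In rate distortion theory, Shannon's lower bound is attained when the source is the sum of the ideal error and an independent variable \cite{Ber}. The density proportional to $e^{-|x|^p}$ has a Gaussian summand only for $p=2$: its tails are too light if $p>2$, and it is not smooth if $p<2$. For matrices, free convolution replaces classical convolution. The obstruction from the tails disappears, and the one from smoothness excludes exactly the $p$ which are not even integers.

This gives only a necessary condition, because a covering must also reach the matrices with an atypical spectrum. To prove sufficiency, we run the heat equation backwards from the density $e^{-cN\Tr|X|^p}$. We show that for even $p$ this can be done for a time independent of $N$, on an entire operator norm ball, up to a factor $e^{O(N)}$.

\subsection{Main Results}

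Let $\bM_N$ be one of the following four spaces of $N\times N$ matrices: real symmetric, complex Hermitian, all real, or all complex. Its real dimension $d$ is of order $N^2$. We use the inner product $\langle X,Y\rangle=N^{-1}\Re\Tr X^*Y$ and the associated volume. If $s_1(X)\geq\dots\geq s_N(X)$ are the singular values of $X$, we set
\[
\|X\|_p=\Big(\frac1N\sum_i s_i(X)^p\Big)^{1/p},\qquad \|X\|_\infty=s_1(X),\qquad K_p=\{X\in\bM_N:\|X\|_p\leq1\}.
\]
Let $\sM(K,L)$ be the least number of translates of $L$ which cover $K$. For $0<p,q\leq\infty$ and $\eps>0$ we study
\[
h_N(\eps)=\frac1d\log \sM(K_p,\eps K_q).
\]

In the self-adjoint cases, $\mu_X$ is the empirical eigenvalue distribution of $X$, and the orthogonal or unitary group acts by $g\cdot X=UXU^*$. In the other two cases, $\mu_X=(2N)^{-1}\sum_i(\delta_{s_i}+\delta_{-s_i})$ and $g\cdot X=UXV^*$ with $g=(U,V)$. Inside a probability or an expectation, $g$ is Haar distributed.

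We write $\cP$ for the probability measures on $\bR$, required to be symmetric in the non-self-adjoint cases. The subset $\cP_*$ consists of those with compact support and bounded density. The $L^p(\mu)$ norm of $x\mapsto x$ is denoted by $\|\mu\|_p$. A \emph{model} of $\mu$ is a sequence $A_N\in\bM_N$ with $\sup_N\|A_N\|_\infty<\infty$ and $\mu_{A_N}\to\mu$ weakly.

Let $A_N,B_N$ be models of $\mu,\nu\in\cP_*$. By Theorem \ref{t:sph} below, the limit
\begin{equation}\label{e:Lambda}
\Lambda_{\mu,\nu}(t)=\lim_{N\to\infty}\frac1d\log\bE\, e^{dt\langle A_N,g\cdot B_N\rangle},\qquad t\geq0,
\end{equation}
exists. In the Hermitian case, let $\cI_{\mu,\nu}$ be the rate function of $\mu_{A_N-g\cdot B_N}$ from Theorem \ref{t:NS}.

\begin{theorem}\label{t:limit}
Let $0<p\leq\infty$, and consider either of the following situations.
\begin{enumerate}
\item $\bM_N$ is any of the four spaces, $q=2$, and
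\[
J(\mu,\nu;\eps)=\sup_{t\geq0}\Big\{\frac t2\big(\|\mu\|_2^2+\|\nu\|_2^2-\eps^2\big)-\Lambda_{\mu,\nu}(t)\Big\}.
\]
\item $\bM_N$ is the space of Hermitian matrices, $0<q\leq\infty$, and
\[
J(\mu,\nu;\eps)=\inf\{\cI_{\mu,\nu}(\kappa):\|\kappa\|_q\leq\eps\}.
\]
\end{enumerate}
Then the function
\begin{equation}\label{e:h}
h(\eps)=\sup_{\mu\in\cP_*,\ \|\mu\|_p\leq1}\ \inf_{\nu\in\cP_*}J(\mu,\nu;\eps)
\end{equation}
is finite and non-increasing, and $h_N(\eps)\to h(\eps)$ at each of its continuity points. If $q<\infty$, it is continuous on $(0,\infty)$.
\end{theorem}

To state the second result, set
\[
V_p=\Big(\frac{2\sqrt\pi\,\Gamma(p/2+1)}{\sqrt e\,\Gamma((p+1)/2)}\Big)^{1/p},\qquad V_\infty=1,\qquad v(\eps)=\log\frac{V_p}{\eps V_q}.
\]
By \cite{KPT1,KPT2}, in all four spaces,
\begin{equation}\label{e:vol}
h_N(\eps)\geq\frac1d\log\frac{\vol K_p}{\vol(\eps K_q)}=v(\eps)+o(1).
\end{equation}

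\begin{theorem}\label{t:even}
Let $\bM_N$ be any of the four spaces, and let $0<p,q\leq\infty$.
\begin{enumerate}
\item If $p$ is an even integer, there is $\eps_0=\eps_0(p,q)>0$ such that
\[
\lim_{N\to\infty}h_N(\eps)=v(\eps),\qquad 0<\eps\leq\eps_0.
\]
For $q=2$ we have more precisely $\sM(K_p,\eps K_2)\leq e^{CN}\vol K_p/\vol(\eps K_2)$, with $C=C(p,\eps)$.
\item If $p$ is not an even integer, in particular if $p=\infty$, then for every $\eps>0$,
\[
\liminf_{N\to\infty}h_N(\eps)>v(\eps),
\]
unless $q=p$ and $\eps=1$.
\end{enumerate}
\end{theorem}

\begin{remark}
The entropy numbers in \eqref{e:HPV} are $e_n=N^{1/q-1/p}\inf\{\eps:\sM(K_p,\eps K_q)\leq2^{n-1}\}$. Let $n/d\to\alpha$. In the situations of Theorem \ref{t:limit}, $N^{1/p-1/q}e_n$ converges for all $\alpha>0$ outside a countable set. For even $p$, any $q$ and $\alpha$ large enough, Theorem \ref{t:even} gives
\[
e_n=(1+o(1))\,\frac{V_p}{V_q}\,2^{-\alpha}N^{1/q-1/p}.
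\]
For example, the constant for $S_4^N\hookrightarrow S_2^N$ is $V_4/V_2=(e/9)^{1/8}$.
\end{remark}

\begin{remark}
Two points are left open. We do not identify the best $\eps_0$. For $q\neq2$ and the three spaces other than the Hermitian one, we prove convergence of $h_N$ only in the range of Item 1 of Theorem \ref{t:even}. The only missing input for the full range is the analogue of Theorem \ref{t:NS}.
\end{remark}

\section{Orbits and Small Ball Probabilities}\label{s:prel}

This section reduces the covering of a ball to an estimate on single orbits, and then proves that estimate. The proofs of Lemmas \ref{l:net}, \ref{l:clean}, \ref{l:random} and \ref{l:free} are routine and are given in Appendix \ref{a:proofs}. Constants never depend on $N$.

\subsection{Preliminaries}

We use freely that $\|X\|_r$ is non-decreasing in $r$ and that $\|\cdot\|_r^{\min(r,1)}$ is subadditive. A compactly supported $\mu\in\cP$ with $\|\mu\|_r\leq a$ has a model in $aK_r$: take diagonal matrices of quantiles and multiply them by a factor tending to $1$.

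Errors will be collected in the invariant sets
\[
\cN_\delta=\{X'+X'':\ X',X''\in\bM_N,\ \|X'\|_\infty\leq\delta,\ \rank X''\leq\delta N\},
\]
which satisfy $\cN_\delta+\cN_{\delta'}\subset\cN_{\delta+\delta'}$. Let $T_\mu$ be the quantile function of $\mu$. The distance
\[
D(\mu,\nu)=\inf\big\{\delta>0:\ \mathrm{Leb}\{|T_\mu-T_\nu|>\delta\}\leq\delta\big\}
\]
metrizes weak convergence. Aligning the ordered eigenvalues, or singular values, shows that
\begin{equation}\label{e:align}
D(\mu_X,\mu_Y)\leq\delta\quad\Longrightarrow\quad X\in g\cdot Y+\cN_\delta\ \text{ for some } g.
\end{equation}

The first lemma is a dyadic net construction of the kind used in \cite[Section 4]{HPV}. The third is the classical random covering argument, as in \cite{Rog}.

\begin{lemma}\label{l:net}
Let $0<r<\infty$, $0<\delta\leq1$ and $R,\eta>0$. The set
\[
\cS_r(\delta,R)=\{X\in\bM_N:\ \rank X\leq\delta N,\ s_i(X)\leq R(\delta N/i)^{1/r}\text{ for all }i\}
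\]
contains an $\eta$-net for $\|\cdot\|_\infty$ with at most $\exp(C_r\delta N^2\log(2+R/\eta))$ points.
\end{lemma}

\begin{lemma}\label{l:clean}
Let $r,q\in(0,\infty]$, $C_0>0$ and $0<\eps<\eps'$. There are $C,\delta_0>0$ such that the following holds for $\delta\leq\delta_0$. If $\cX\subset C_0K_r$, then
\[
\sM(\cX,\eps'K_q)\leq e^{C\delta\log(1/\delta)N^2}\,\sM(\cX,\eps K_q+\cN_\delta).
\]
\end{lemma}

\begin{lemma}\label{l:random}
Let $\cX\subset RK_\infty$, let $E$ be a Borel set, and let $Y$ be a random matrix with $\bP(X-Y\in E)\geq\alpha>0$ for all $X\in\cX$. Then $\sM(\cX,E+\eta K_\infty)\leq1+\alpha^{-1}d\log(1+2R/\eta)$ for all $\eta>0$.
\end{lemma}

These lemmas give the reduction to orbits.

\begin{proposition}\label{p:orbit}
Let $\eps>0$ and $a\in\bR$. Suppose that for every $\mu\in\cP_*$ with $\|\mu\|_p\leq1$ and every $\delta>0$, there are a model $A_N$ of $\mu$ and random matrices $Y_N$ with invariant laws such that
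\[
\liminf_{N\to\infty}\frac1d\log\bP(A_N-Y_N\in\eps K_q+\cN_\delta)\geq-a-\delta.
\]
Then $\limsup_Nh_N(\eps')\leq a$ for all $\eps'>\eps$.
\end{proposition}

\begin{proof}
The set $\{\mu\in\cP:\|\mu\|_p\leq1\}$ is compact. Its intersection with $\cP_*$ is dense in it, as one sees by truncating, shrinking slightly and convolving with a narrow uniform law. Hence there are finitely many measures as in the hypothesis, with models $A_N^i$, such that for large $N$ each $X\in K_p$ satisfies $D(\mu_X,\mu_{A^i_N})\leq\delta$ for some $i$.

By invariance, the probability in the hypothesis is the same at all points of the orbit of $A_N^i$. Lemma \ref{l:random} with $\eta=\delta$ covers this orbit with $e^{d(a+2\delta)}$ translates of $\eps K_q+\cN_{2\delta}$. By \eqref{e:align}, $\sM(K_p,\eps K_q+\cN_{3\delta})\leq e^{d(a+3\delta)}$ for large $N$. Apply Lemma \ref{l:clean} to $\cX=K_p$ and let $\delta\to0$.
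\end{proof}

We next recall the results on random matrices that we need. For $p<\infty$, the Ullman density on $[-1,1]$ is
\begin{equation}\label{e:ull}
\varphi_p(x)=\frac p\pi\int_{|x|}^1\frac{t^{p-1}\,\rd t}{\sqrt{t^2-x^2}}=\frac p\pi\int_0^{\sqrt{1-x^2}}(x^2+s^2)^{p/2-1}\,\rd s,
\end{equation}
and $\varphi_\infty(x)=1/(\pi\sqrt{1-x^2})$. Let $u_p$ be the dilation of $\varphi_p(x)\rd x$ with $\|u_p\|_p=1$.

\begin{theorem}[\cite{KPT3}]\label{t:KPT}
Let $0<p\leq\infty$ and let $X$ be uniform on $K_p$. Then $\mu_X$ satisfies a large deviation principle at speed $N^2$, with a good rate function whose only zero is $u_p$. In particular, for each $\delta>0$ there is $c>0$ with $\bP(D(\mu_X,u_p)>\delta)\leq e^{-cN^2}$ for large $N$.
\end{theorem}

\begin{lemma}\label{l:free}
Let $A_N,B_N\in\bM_N$, not necessarily bounded, with $\mu_{A_N}\to\mu$ and $\mu_{B_N}\to\nu$. For each $\delta>0$ there is $c>0$ with $\bP(D(\mu_{A_N+g\cdot B_N},\mu\boxplus\nu)>\delta)\leq e^{-cN^2}$ for large $N$.
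\end{lemma}

Write $\Sigma(\mu)=\iint\log|x-y|\,\rd\mu(x)\rd\mu(y)$, which is finite on $\cP_*$.

\begin{theorem}[\cite{GZ,Gui} for self-adjoint matrices, {\cite[Theorem 1.1]{GH}} otherwise]\label{t:sph}
For $\mu,\nu\in\cP_*$ the limit \eqref{e:Lambda} exists and does not depend on the models. Up to an additive constant independent of $\mu,\nu$,
\[
2\Lambda_{\mu,\nu}(1)=\|\mu\|_2^2+\|\nu\|_2^2-\Sigma(\mu)-\Sigma(\nu)-\inf_{(\rho,j)}\int_0^1\!\!\int_\bR\Big(\frac{j^2}\rho+\frac{\pi^2}3\rho^3\Big)\rd x\,\rd s.
\]
The infimum runs over the paths of probability densities from $\mu$ to $\nu$ in $\cP$, with $\partial_s\rho+\partial_xj=0$ in the weak sense.
\end{theorem}

\begin{theorem}[\cite{NS}]\label{t:NS}
Let $\bM_N$ be the space of Hermitian matrices and let $\mu,\nu\in\cP_*$. There is a rate function $\cI_{\mu,\nu}$ such that, for any models $A_N,B_N$, the measure $\mu_{A_N-g\cdot B_N}$ satisfies a large deviation principle at speed $d=N^2$ with rate function $\cI_{\mu,\nu}$.
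\end{theorem}

In \cite{NS}, the rate function is expressed through logarithmic energies and the surface tension of hives. The theorem is stated there for particular traceless models, whose integrated quantile functions are Lipschitz and strongly concave. After centering, this is the condition $\mu,\nu\in\cP_*$. It is stated in the uniform topology for these functions, which agrees with the weak topology on centered measures supported in a fixed interval. Two models of the same measure differ by $o(1)$ in $\|\cdot\|_1$ after a rotation. By Lidskii's inequality, the choice of models is therefore irrelevant.

\subsection{The probability of a small ball}

\begin{lemma}\label{l:diff}
For $\mu,\nu\in\cP_*$, the function $\Lambda=\Lambda_{\mu,\nu}$ is differentiable on $(0,\infty)$.
\end{lemma}

\begin{proof}
For a path from $\mu$ to $\nu$, let $\mathsf K=\iint j^2/\rho$ and $\mathsf P=\frac{\pi^2}3\iint\rho^3$, and set $f(s)=\inf(\mathsf K+s\mathsf P)$. Apply Theorem \ref{t:sph} to $\sqrt tA_N$ and $\sqrt tB_N$. Dilating a path by $\sqrt t$ multiplies $\mathsf K$ by $t$ and $\mathsf P$ by $1/t$, so
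\[
2\Lambda(t)=t(\|\mu\|_2^2+\|\nu\|_2^2)-\log t-tf(t^{-2})+\mathrm{const}.
\]
Thus $f$ is finite and concave on $(0,\infty)$, and it suffices to show that it is differentiable.

Suppose that $f'(s-)>f'(s+)$. Choose two paths which are optimal at $s-\eta$ and at $s+\eta$, up to an error $\eta^2$. Comparison with $f(s)$ gives $\mathsf P\geq f'(s-)-\eta$ for the first and $\mathsf P\leq f'(s+)+\eta$ for the second. As $\eta\to0$, both values of $\mathsf P$ stay bounded, so both paths are optimal at $s$ up to $o(1)$.

The average of the two pairs $(\rho,j)$ is admissible. Both $\mathsf K$ and $\mathsf P^{1/3}$ are convex in $(\rho,j)$, and $x\mapsto x^3$ is strictly convex on $[0,\infty)$. Hence the average has $\mathsf K+s\mathsf P\leq f(s)-c+o(1)$ for some $c>0$, a contradiction.
\end{proof}

\begin{proposition}\label{p:ball}
In both situations of Theorem \ref{t:limit}, let $A_N,B_N$ be models of $\mu,\nu\in\cP_*$ and let $\eps,\delta>0$. Then
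\begin{align}
\limsup_{N\to\infty}\frac1d\log\bP(A_N-g\cdot B_N\in\eps K_q)&\leq-J(\mu,\nu;\eps),\label{e:up}\\
\liminf_{N\to\infty}\frac1d\log\bP(A_N-g\cdot B_N\in\eps K_q+\cN_\delta)&\geq-J(\mu,\nu;\eps).\label{e:low}
\end{align}
\end{proposition}

\begin{proof}
Consider first the Hermitian situation. The set $\{\kappa:\|\kappa\|_q\leq\eps\}$ is closed, so \eqref{e:up} follows from Theorem \ref{t:NS}. A measure $\kappa$ in this set with finite rate is compactly supported, and so has a model in $\eps K_q$. By \eqref{e:align}, for large $N$ every $Z$ with $D(\mu_Z,\kappa)<\delta/2$ lies in $\eps K_q+\cN_\delta$. This gives \eqref{e:low}.

Now let $q=2$. Set $\xi=\langle A_N,g\cdot B_N\rangle$ and $a=(\|\mu\|_2^2+\|\nu\|_2^2-\eps^2)/2$, so that
\[
\|A_N-g\cdot B_N\|_2^2=\eps^2+2(a-\xi)+o(1).
\]
Markov's inequality for $e^{dt\xi}$ gives \eqref{e:up}. Since $A_N-g\cdot B_N$ is bounded in operator norm, it lies in $\eps K_2+\delta K_\infty$ whenever $\xi>a-2\eta$, provided $\eta$ is small and $N$ is large.

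Fix $t>0$. By Lemma \ref{l:diff} and Markov's inequality, $\xi\to\Lambda'(t)$ in probability under the law tilted by $e^{dt\xi}$. Undoing the tilt, we see that the left side of \eqref{e:low} is at least $\Lambda(t)-t\Lambda'(t)$ whenever $\Lambda'(t)\geq a-\eta$. The function $\Lambda$ is convex and Lipschitz with $\Lambda(0)=0$, and $\Lambda'$ is continuous. There are three cases.

If $\Lambda'(t)=a$ for some $t>0$, this $t$ gives \eqref{e:low}. If $\Lambda'>a$ everywhere, letting $t\to0$ gives the lower bound $0\geq-J$. If $\Lambda'<a$ everywhere and $J<\infty$, then $\Lambda'(t)\to a$ as $t\to\infty$, and a large $t$ gives the lower bound $\Lambda(t)-ta\geq-J$.
\end{proof}

\section{Variational Formula for the Covering Numbers}

In this section we prove Theorem \ref{t:limit}. The function $h$ is non-increasing because $J$ is. We show that for $\eps<\eps'$,
\begin{equation}\label{e:sand}
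\limsup_{N\to\infty}h_N(\eps')\leq h(\eps),\qquad \liminf_{N\to\infty}h_N(\eps)\geq h(\eps').
\end{equation}
Convergence at the continuity points follows. Finiteness follows as well, since $K_p\subset\cS_r(1,1)$ for $r=\min(p,1)$, and so $\sup_Nh_N(\eps)<\infty$ by Lemma \ref{l:net}.

\subsection{Upper bound}

We may assume $h(\eps)<\infty$. Given $\mu$ and $\delta$, choose $\nu\in\cP_*$ with $J(\mu,\nu;\eps)\leq h(\eps)+\delta$, and let $B_N$ be a model of $\nu$. By \eqref{e:low}, Proposition \ref{p:orbit} applies with $Y_N=g\cdot B_N$ and $a=h(\eps)$. This is the first inequality in \eqref{e:sand}.

\subsection{Lower bound}

Fix $\mu\in\cP_*$ with $\|\mu\|_p\leq1$, and a model $A_N\in K_p$ with $\|A_N\|_\infty\leq R$. An optimal covering of $K_p$ covers the orbit of $A_N$. Hence one of its centers $Y$ satisfies
\[
\bP(g\cdot A_N-Y\in\eps K_q)\geq e^{-dh_N(\eps)}.
\]
In particular $Y\in RK_\infty+\eps K_q$. We modify $Y$ in two steps, so that its spectral measure has limit points in $\cP_*$.

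The first step makes $Y$ bounded. For $q=\infty$ it already is, and we set $Y'=Y$. For $q<\infty$, at most $\delta N$ singular values of $Y$ exceed $R+\eps\delta^{-1/q}$. Let $\Pi,\Pi'$ be the projections on the left and right singular subspaces of the remaining ones, and set $Y'=\Pi Y\Pi'$. In the self-adjoint cases $\Pi=\Pi'$. For $X$ in the orbit,
\[
X-Y'=\Pi(X-Y)\Pi'+(X-\Pi X\Pi').
\]
The first term has $q$-norm at most $\|X-Y\|_q$. The second has rank at most $2\delta N$ and operator norm at most $2R$, so its $q$-norm is at most $2R(2\delta)^{1/q}$.

In the second step, add $\delta j/N$ to the $j$-th smallest eigenvalue of $Y'$, or singular value in the non-self-adjoint cases, for each $j$. Call the result $B_N$. Then $\|B_N-Y'\|_\infty\leq\delta$. If $\delta$ is small enough, invariance gives
\[
\bP(A_N-g\cdot B_N\in\eps'K_q)\geq e^{-dh_N(\eps)}.
\]
The $B_N$ are uniformly bounded, and every limit point of $\mu_{B_N}$ has density at most $1/\delta$. Take a subsequence along which $h_N(\eps)$ tends to its lower limit and $\mu_{B_N}\to\nu\in\cP_*$. Then \eqref{e:up} gives $\liminf_Nh_N(\eps)\geq J(\mu,\nu;\eps')$. Since $\mu$ is arbitrary, the second inequality in \eqref{e:sand} follows.

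\subsection{Continuity of the exponent}

Let $q<\infty$ and let $\delta$ be small. Removing the $\lfloor\delta N\rfloor$ largest singular values shows that, for large $N$,
\[
K_q\subset(1-\delta/2)^{1/q}K_q+\cS_q(\delta,\delta^{-1/q}).
\]
Set $\theta=(1-\delta/4)^{1/q}$. Lemma \ref{l:net}, with $\eta$ a high enough power of $\delta$, gives $\sM(K_q,\theta K_q)\leq e^{C\delta\log(1/\delta)d}$. Hence $h_N(\theta\eps')\leq h_N(\eps')+C\delta\log(1/\delta)$ for all $\eps'$.

Given $\eps$, choose $\eps'$ with $\theta\eps'<\eps<\eps'$. Then \eqref{e:sand} yields $h(\eps-)\leq h(\eps+)+C\delta\log(1/\delta)$. Letting $\delta\to0$ completes the proof of Theorem \ref{t:limit}. \qed

\section{Sharpness of the Volume Bound for Even $p$}

Item 1 of Theorem \ref{t:even} is a consequence of the next two propositions. The first provides a random Euclidean ball which captures every bounded matrix with the ideal probability. The second treats the case $p=2$.

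\begin{proposition}\label{p:mix}
Let $p$ be an even integer and $R\geq1$. There is $\eps_0=\eps_0(p,R)>0$ such that for $0<\eps\leq\eps_0$ and large $N$, some random matrix $Y$ satisfies
\[
\bP\big(\|X-Y\|_2\leq\eps-1/N\big)\geq e^{-CN}\,e^{d(1-\|X\|_p^p)/p}\,\frac{\vol(\eps K_2)}{\vol K_p}\qquad\text{for all }X\in RK_\infty,
\]
where $C=C(p,R,\eps)$.
\end{proposition}

\begin{proposition}\label{p:two}
Let $p=2$ and $0<q\leq\infty$. Then $h_N(\eps)\to v(\eps)$ for all sufficiently small $\eps$.
\end{proposition}

\begin{proof}[Proof of Item 1 of Theorem \ref{t:even}]
We start with $q=2$. Let $R=R(p)$ be large. For $X\in K_p$ write $X=X_1+X_2$, where $X_2$ carries the singular values larger than $R$. Set
\[
\theta=\lceil N\|X_2\|_p^p\rceil/N,\qquad \delta=\theta R^{-p}.
\]
Then $\|X_1\|_p^p\leq1-\theta+1/N$ and $X_2\in\cS_p(\delta,R)$, where $\cS_p(0,R)=\{0\}$.

By Lemma \ref{l:net}, $\cS_p(\delta,R)$ contains a $1$-net with at most $e^{d\theta/2p}$ points, if $R$ is large. Let $Y_2$ be a point of this net with $\|X_2-Y_2\|_\infty\leq1$. The difference has rank at most $2\delta N$, so $\|X_2-Y_2\|_1\leq2\delta$. On $(R+1)K_\infty$, the gradient of $\|\cdot\|_p^p$ has operator norm at most $p(R+1)^{p-1}$. Therefore, for $R$ large,
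\[
\|X-Y_2\|_p^p\leq\|X_1\|_p^p+2p(R+1)^{p-1}\delta\leq1-\theta/2+1/N.
\]
So $X-Y_2$ belongs to $\cX_\theta=\{X'\in(R+1)K_\infty:\|X'\|_p^p\leq1-\theta/2+1/N\}$. Proposition \ref{p:mix} and Lemma \ref{l:random} with $\eta=1/N$ give, for $\eps\leq\eps_0(p,R+1)$,
\[
\sM(\cX_\theta,\eps K_2)\leq e^{CN}e^{-d\theta/2p}\,\frac{\vol K_p}{\vol(\eps K_2)}.
\]
The factor $e^{-d\theta/2p}$ cancels the size of the net. Summing over the $N+1$ values of $\theta$ proves the claim for $q=2$.

For general $q$, fix $\eps_1=\eps_0(p,R+1)$ and use
\[
\sM(K_p,\eps K_q)\leq\sM(K_p,\eps_1K_2)\,\sM(K_2,(\eps/\eps_1)K_q).
\]
For small $\eps$, Proposition \ref{p:two} applies to the last factor. Both factors then equal the corresponding volume ratios up to $e^{o(d)}$, and the product of these ratios is $\vol K_p/\vol(\eps K_q)$. The reverse inequality is \eqref{e:vol}.
\end{proof}

Below, $\gamma_t(Z)=(d/2\pi t)^{d/2}e^{-d\|Z\|_2^2/2t}$ is the heat kernel of the operator $\Delta/2d$ on $\bM_N$.

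\subsection{The backward heat flow}

The function $e^{-dW_s}$ solves the backward heat equation $(\partial_s+\Delta/2d)e^{-dW_s}=0$ exactly when $2\partial_sW_s=\|\nabla W_s\|_2^2-d^{-1}\Delta W_s$. We solve this equation up to $O(1/N)$ by a power series of trace polynomials. The large $N$ Laplacian on trace polynomials was developed in \cite{Ceb,DHK}, and was applied to the forward flow of convex potentials in \cite{Jek}.

\begin{lemma}\label{l:flow}
Let $p$ be an even integer and $R\geq1$. There are constants $t_0,L>0$ and smooth functions $W_s(X)$ on $[0,t_0]\times3RK_\infty$, with $W_0(X)=\|X\|_p^p/p$, such that
\[
|\partial_sW_s|\leq L,\qquad\|\nabla W_s\|_\infty\leq L,\qquad -L\leq\Hess W_s\leq L,
\]
and
\begin{equation}\label{e:HJ}
\Big|\partial_sW_s-\frac12\|\nabla W_s\|_2^2+\frac1{2d}\Delta W_s\Big|\leq\frac LN.
\end{equation}
\end{lemma}

\begin{proof}
Let $m_k(X)=\int x^k\,\rd\mu_X$. In the non-self-adjoint cases, all moment indices below are restricted to even integers. The gradient of $m_k$ is $kX^{k-1}$, or $kX(X^*X)^{k/2-1}$ in the non-self-adjoint cases. Moreover
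\begin{equation}\label{e:mk}
\langle\nabla m_k,\nabla m_l\rangle=kl\,m_{k+l-2},\qquad
\frac1d\Delta m_k=k\sum_{a+b=k-2}m_am_b+O\Big(\frac{k^2\|X\|_\infty^{k-2}}N\Big).
\end{equation}
To check the second formula, sum over a basis $(E)$ of $\bM_N$ which is orthonormal for $\Re\Tr X^*Y$. For Hermitian matrices $\sum EME=(\Tr M)I$, and for real symmetric ones $\sum EME=((\Tr M)I+M^{\mathsf T})/2$. For all real matrices $\sum E^*ME=(\Tr M)I$ and $\sum EME=M^{\mathsf T}$. For all complex matrices these two sums are $2(\Tr M)I$ and $0$.

Consider polynomials in variables $x_k$, $k\geq1$, with $\deg x_k=k$ and $x_0=1$. Define
\[
\Gamma(F,G)=\sum_{k,l\geq1}kl\,x_{k+l-2}\,\partial_kF\,\partial_lG,\qquad \cL F=\sum_{k\geq2}k\sum_{a+b=k-2}x_ax_b\,\partial_kF.
\]
Let $w_k=(24R)^k/(k+1)^2$. Let $\|F\|$ be the number obtained from $F$ by taking absolute values of the coefficients and substituting $x_k=w_k$. We have
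\[
\sum_{a+b=k-2}w_aw_b\leq Cw_k,\qquad w_{k+l-2}\leq16\min(k,l)^2w_kw_l.
\]
Consequently, if $\deg F\leq\ell$ and $\deg G\leq\ell'$,
\begin{equation}\label{e:norm}
\|\cL F\|\leq C\ell\|F\|,\qquad\|\Gamma(F,G)\|\leq16\,\ell\ell'\min(\ell,\ell')^2\|F\|\|G\|.
\end{equation}

Set $F_0=x_p/p$. Since $p$ is even, substituting $x_p=m_p(X)$ gives $\|X\|_p^p/p$. Define recursively
\begin{equation}\label{e:rec}
2(n+1)F_{n+1}=\sum_{i+j=n}\Gamma(F_i,F_j)-\cL F_n.
\end{equation}
Then $\deg F_n\leq p(n+1)$. We claim that $\|F_n\|\leq\|F_0\|A^n(n+1)^{-5}$ for a large constant $A$. If this holds up to $n$, then by \eqref{e:norm} the right side of \eqref{e:rec} has norm at most
\[
CA^n\Big(\sum_{i+j=n}\frac{\min(i+1,j+1)^2}{(i+1)^4(j+1)^4}+\frac1{(n+1)^4}\Big)\leq\frac{C'A^n}{(n+1)^4},
\]
where $C'$ depends only on $p$ and $R$. This gives the claim for $n+1$ if $A$ is large enough.

Now substitute $x_k=m_k(X)$ with $\|X\|_\infty\leq3R$. Since $w_k\geq(6R)^k$, we have $|m_k|\leq w_k$. Also $\|\nabla m_k\|_\infty$, the norm of $\Hess m_k$, and $N$ times the error in \eqref{e:mk} are all at most $Ck^2(3R)^k\leq C'w_k$. By the product rule, a polynomial $F$ of degree at most $\ell$ satisfies
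\[
\|\nabla F\|_\infty+\|\Hess F\|_{\rm op}+N\big|d^{-1}\Delta F-\cL F\big|\leq C\ell^2\|F\|.
\]
In addition $\langle\nabla F,\nabla G\rangle=\Gamma(F,G)$ exactly. Hence $W_s=\sum_ns^nF_n$ can be differentiated term by term for $s\leq t_0=1/(2A)$, with bounds uniform in $N$. The recursion \eqref{e:rec} gives \eqref{e:HJ}.
\end{proof}

\subsection{Covering by Euclidean balls}

\begin{proof}[Proof of Proposition \ref{p:mix}]
Let $t_1=16\eps^2$, and take $\eps$ so small that $t_1\leq t_0$ and $Lt_1\leq R/2$. For $0\leq t\leq t_1$ set
\[
f_t=e^{-dW_t}\mathbf 1_{2RK_\infty}.
\]
Integration over level sets and Stirling's formula give
\begin{equation}\label{e:Z}
\mathcal Z:=\int_{\bM_N}e^{-d\|X\|_p^p/p}\,\rd X=\Gamma(1+d/p)(p/d)^{d/p}\vol K_p\leq CNe^{-d/p}\vol K_p.
\end{equation}

\emph{Step 1.} We show that for $0<t\leq t_1$,
\begin{equation}\label{e:two}
(f_t*\gamma_t)(X)\geq e^{-CN}e^{-dW_0(X)}\quad\text{for }X\in RK_\infty,\qquad\qquad\int f_t\leq e^{CN}\mathcal Z.
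\end{equation}
Let $H_s$ be the Brownian motion with generator $\Delta/2d$, started at $0$. The usual bound on the norm of a Gaussian matrix gives $\bE\|H_t\|_\infty\leq C\sqrt t$. By Doob's inequality, for small $\eps$,
\begin{equation}\label{e:doob}
\bP\Big(\sup_{s\leq t_1}\|H_s\|_\infty< R/2\Big)\geq\frac12.
\end{equation}
Let $X_s=X+H_s$. On the event that this path stays in $3RK_\infty$ up to time $t$, It\^o's formula and \eqref{e:HJ} give
\[
e^{-dW_t(X_t)}=e^{-dW_0(X)+O(N)}\,\mathcal E_t,\qquad\mathcal E_t=\exp\Big(-d\int_0^t\langle\nabla W_s,\rd H_s\rangle-\frac d2\int_0^t\|\nabla W_s\|_2^2\,\rd s\Big),
\]
with the gradients evaluated at $X_s$. Stopped at the exit from $3RK_\infty$, $\mathcal E$ is the Girsanov martingale which adds the drift $-\nabla W_s$.

This drift moves the path by at most $Lt\leq R/2$ in operator norm. If $X\in RK_\infty$, then by \eqref{e:doob} the path with drift stays in $2RK_\infty$ with probability at least $1/2$. This proves the first bound in \eqref{e:two}.

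For any starting point $X$, the martingale property also gives
\[
\bE\big[e^{-dW_t(X_t)};\ X_s\in3RK_\infty\text{ for all }s\leq t\big]\leq e^{CN}e^{-d\|X\|_p^p/p}.
\]
Integrate in $X$ and reverse time, using that Brownian motion is reversible for Lebesgue measure. By \eqref{e:doob}, a path started in $2RK_\infty$ stays in $3RK_\infty$ with probability at least $1/2$. Thus $\frac12\int f_t\leq e^{CN}\mathcal Z$, which is the second bound.

\emph{Step 2.} Let $f^*=\sup_{t\leq t_1}f_t$. Since $|\partial_tW_t|\leq L$, the function $f^*$ is at most $e^L$ times the sum of the $f_t$ over a grid of mesh $1/d$. So $\int f^*\leq e^{CN}\mathcal Z$. We let $Y$ have density proportional to $f^*$.

\emph{Step 3.} Fix $X\in RK_\infty$. We choose $t$, depending on $X$, so that the convolution in \eqref{e:two} is carried by points at distance about $\eps$ from $X$. Let $\pi_t$ be the probability measure with density proportional to $f_t(X+Z)\gamma_t(Z)$, and let $r(t)$ be the mean of $\|Z\|_2$ under $\pi_t$.

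For $\eps$ small we have $L\leq1/(2t)$. Then $\pi_t$ is supported on a convex set, and its potential has Hessian at least $d/(2t)$. The Poincar\'e inequality for such measures bounds the variance of $\|Z\|_2$ by $2t/d$. Hence there is an absolute constant $C_1$ with
\begin{equation}\label{e:conc}
\pi_t\big(\,|\|Z\|_2-r(t)|\leq C_1/N\big)\geq1/2.
\end{equation}

The function $r$ is continuous, and tends to $0$ as $t\to0$. At $t=t_1$, the set $\{\|Z\|_2\leq2\eps\}$ has $\gamma_t$-measure at most $e^{-0.3d}$, by the lower tail bound for the chi-square law. The set $\{\|Z\|_2\leq8\eps,\ \|Z\|_\infty\leq R\}$ has $\gamma_t$-measure at least $1/4$. Since $W_t$ is $L$-Lipschitz,
\[
\pi_{t_1}(\|Z\|_2\leq2\eps)\leq4e^{(10L\eps-0.3)d}.
\]
So $r(t_1)\geq\eps$ if $\eps$ is small and $N$ is large. We can therefore choose $t$ with $r(t)=\eps-(C_1+1)/N$.

Let $S$ be the shell in \eqref{e:conc}. It lies in $(\eps-1/N)K_2$. Maximizing $\gamma_t(Z)$ over $t$, and using $\vol(\eps K_2)\leq(2\pi e\eps^2/d)^{d/2}$, we get
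\[
\gamma_t(Z)\leq\Big(\frac d{2\pi e\|Z\|_2^2}\Big)^{d/2}\leq\frac{e^{CN}}{\vol(\eps K_2)},\qquad Z\in S.
\]
By \eqref{e:conc} and \eqref{e:two},
\[
\int_Sf^*(X+Z)\,\rd Z\geq\frac{(f_t*\gamma_t)(X)}{2\sup_S\gamma_t}\geq e^{-CN}e^{-d\|X\|_p^p/p}\vol(\eps K_2).
\]
Dividing by $\int f^*\leq e^{CN}\mathcal Z$ and using \eqref{e:Z} finishes the proof.
\end{proof}

\subsection{Covering the Euclidean ball}

The proof of Proposition \ref{p:two} uses the failure of Cram\'er's theorem in free probability. Bercovici and Voiculescu \cite{BV95} showed that there are $r_0,\eta_0>0$ with the following property. If $\psi$ is analytic on $\{|w|<r_0\}$, real on the real axis, and satisfies $|\psi(w)-w|<\eta_0$ there, then $\psi$ is the $R$-transform of a compactly supported probability measure.

The covering has two stages, as in successive refinement \cite{EC}. The first stage leaves a residual whose spectral measure has a semicircular free summand, whatever the spectrum of the original matrix.

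\begin{proof}[Proof of Proposition \ref{p:two}]
Let $\sigma$ be the centered semicircle law of variance $1/4$, and let $\kappa$ be the dilation of $u_q$ by $\eps$. The $R$-transform $R_\kappa(w)=\eps R_{u_q}(\eps w)$ tends to $0$ uniformly on compact sets as $\eps\to0$. By the result just quoted, rescaled, for all small $\eps$ we have $\sigma=\nu'\boxplus\kappa$ with $\nu'$ compactly supported. The measure $\nu'$ is symmetric, since its $R$-transform is odd.

For such $\eps$, we check the hypothesis of Proposition \ref{p:orbit} with $a=v(\eps)$. This suffices, because $v$ is continuous and \eqref{e:vol} holds.

Let $\mu\in\cP_*$ with $\|\mu\|_2\leq1$, and let $A_N\in K_2$ be a model. Let $\mu'$ be the dilation of $\mu$ by $1/2$, and set
\[
\nu=\mu'\boxplus\nu',\qquad\lambda=\mu'\boxplus\sigma=\nu\boxplus\kappa.
\]
Then $\|\lambda\|_2^2\leq1/2$. Let $B_N$ be a model of $\nu$. We take $Y_N=G+g\cdot B_N$, where $G$ has density $\gamma_{1/2}$ and is independent of $g$.

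\emph{First stage.} The density of $A_N-G$ at $Z$ is
\[
\gamma_{1/2}(A_N-Z)=2^{-d/2}\,e^{d(\|Z\|_2^2-\|A_N\|_2^2/2)}\,\gamma_{1/4}(Z-A_N/2).
\]
Under the density $\gamma_{1/4}(Z-A_N/2)$, we have $\mu_Z\to\lambda$ in probability, by the semicircle or quarter circle law and Lemma \ref{l:free}. We also have $\|Z\|_2^2=(\|A_N\|_2^2+1)/4+o(1)$ in probability, and $(\|A_N\|_2^2+1)/4\geq\|A_N\|_2^2/2$. Hence, for every $\delta>0$,
\begin{equation}\label{e:st1}
\bP\big(D(\mu_{A_N-G},\lambda)\leq\delta\big)\geq2^{-d/2}e^{-o(d)}.
\end{equation}

\emph{Second stage.} Choose $C_0$ with $B_N+\eps K_q\subset C_0K_q$, and consider the invariant set
\[
\cT=\{Z\in C_0K_q:D(\mu_Z,\lambda)\leq\delta\}.
\]
By Theorem \ref{t:KPT} and Lemma \ref{l:free}, for large $N$ at least half of the volume of $B_N+\eps K_q$ lies in $\cT$. By Fubini's theorem, this volume equals $\int_\cT\bP(Z-g\cdot B_N\in\eps K_q)\,\rd Z$. So the integrand is at least $\vol(\eps K_q)/(2\vol\cT)$ at some point of $\cT$. By \eqref{e:align}, every $Z$ with $D(\mu_Z,\lambda)\leq\delta$ then satisfies
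\begin{equation}\label{e:st2}
\bP(Z-g\cdot B_N\in\eps K_q+\cN_{2\delta})\geq\frac{\vol(\eps K_q)}{2\vol\cT}.
\end{equation}

Since $\lambda$ has a model in $2^{-1/2}K_2$, we have $\cT\subset2^{-1/2}K_2+\cN_{2\delta}$ for large $N$. Given $\eta>0$, Lemma \ref{l:clean} shows that $\vol\cT\leq e^{\eta d}\,2^{-d/2}\vol K_2$ if $\delta$ is small enough. Multiplying \eqref{e:st1} and \eqref{e:st2}, we obtain for all small $\delta$
\[
\liminf_{N\to\infty}\frac1d\log\bP(A_N-Y_N\in\eps K_q+\cN_{2\delta})\geq-v(\eps)-\eta.
\]
The left side is non-decreasing in $\delta$ and $\eta$ is arbitrary, so it is at least $-v(\eps)$ for every $\delta$.
\end{proof}

\section{Failure of the Volume Bound for the Other Exponents}

In this section $\kappa$ is again the dilation of $u_q$ by $\eps$. Item 2 of Theorem \ref{t:even} is a consequence of the next two propositions.

\begin{proposition}\label{p:nec}
If $\liminf_Nh_N(\eps)\leq v(\eps)$, then $u_p=\nu\boxplus\kappa$ for some probability measure $\nu$.
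\end{proposition}

\begin{proposition}\label{p:indec}
If $p\in(0,\infty]$ is not an even integer and $u_p=\nu\boxplus\kappa$, then $\nu$ is a point mass.
\end{proposition}

\begin{proof}[Proof of Item 2 of Theorem \ref{t:even}]
If the strict inequality fails, the two propositions show that $u_p$ is a translate of $\kappa$. Both are symmetric, so they are equal. Comparing supports gives $\varphi_p=\varphi_q$. The second moment of $\varphi_p$ is $1/(2+4/p)$, so $p=q$, and then $\eps=1$.
\end{proof}

\subsection{Thin coverings and free summands}

\begin{proof}[Proof of Proposition \ref{p:nec}]
We work along a subsequence on which $\sM(K_p,\eps K_q)\vol(\eps K_q)\leq e^{o(N^2)}\vol K_p$. By Theorem \ref{t:KPT}, there are $\delta_N\to0$ such that
\[
\cT_N=\{X\in K_p:D(\mu_X,u_p)\leq\delta_N\}
\]
has at least half of the volume of $K_p$. Let $Z$ be uniform on $\eps K_q$. By the pigeonhole principle, some center $Y_N$ of an optimal covering satisfies
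\[
\bP(Y_N+Z\in\cT_N)\geq e^{-o(N^2)}.
\]
Since $Y_N\in K_p+\eps K_q$, the measures $\mu_{Y_N}$ are tight. Along a further subsequence they converge to some $\nu$.

For each fixed $\delta$, the event $D(\mu_Z,\kappa)>\delta$ has probability at most $e^{-cN^2}$, by Theorem \ref{t:KPT}. The law of $Z$ is invariant, so conditioning on its orbit gives deterministic matrices $Z_N$ with
\[
\mu_{Z_N}\to\kappa,\qquad\bP(Y_N+g\cdot Z_N\in\cT_N)\geq e^{-o(N^2)}.
\]
By Lemma \ref{l:free}, this is possible only if $u_p=\nu\boxplus\kappa$.
\end{proof}

\subsection{Free summands of the Ullman laws}

\begin{lemma}\label{l:ull}
Let $1<p<\infty$. If $\varphi_p$ is real analytic near $0$, then $p$ is an even integer.
\end{lemma}

\begin{proof}
Substituting $t=xs$ in \eqref{e:ull} and differentiating gives
\[
x\varphi_p'(x)-(p-1)\varphi_p(x)=-\frac p{\pi\sqrt{1-x^2}},\qquad0<x<1.
\]
If $\varphi_p(x)=\sum_kc_kx^{2k}$ near $0$, then $(2k+1-p)c_k=-\frac p\pi\binom{2k}k4^{-k}$. So $p$ is not an odd integer, and $c_k=O(k^{-3/2})$. The series then converges on $[0,1]$, and it agrees with $\varphi_p$ there because both solve the same equation. Set $a=(1-p)/2$. From $\varphi_p(1)=0$ we get
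\[
0=\sum_{k\geq0}\binom{2k}k\frac{4^{-k}}{k+a}=\frac{\sqrt\pi\,\Gamma(a)}{\Gamma(a+1/2)}.
\]
The last identity is the Beta integral $\int_0^1x^{a-1}(1-x)^{-1/2}\rd x$ for $a>0$, and extends meromorphically. Hence $a+1/2=1-p/2$ is a non-positive integer.
\end{proof}

The following argument is a local case of the regularity theory for free convolution, see Belinschi \cite{Bel}. We give it in full because we need analyticity at one specified point.

\begin{proof}[Proof of Proposition \ref{p:indec}]
Suppose that $\nu$ is not a point mass. For a probability measure $\lambda$ and $w\in\bC^+$, write
\[
G_\lambda(w)=\int\frac{\rd\lambda(x)}{w-x},\qquad F_\lambda=1/G_\lambda,\qquad H_\lambda(w)=F_\lambda(w)-w.
\]
If $\lambda$ is not a point mass, $H_\lambda$ maps $\bC^+$ into $\bC^+$. Let $F=F_{u_p}$. By subordination \cite{Bia,BB}, there are analytic maps $\omega_1,\omega_2:\bC^+\to\bC^+$ with
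\begin{equation}\label{e:sub}
F(z)=F_\nu(\omega_1(z))=F_\kappa(\omega_2(z))=\omega_1(z)+\omega_2(z)-z.
\end{equation}
In particular $\Im\omega_j\leq\Im F$.

\emph{The cases $p\leq1$ and $p=\infty$.} There are $z_k\in\bC^+$ with $F(z_k)\to0$ and $\Im F(z_k)/|F(z_k)|\to1$. For $p\leq1$, the density \eqref{e:ull} is even and tends to infinity at $0$, and we take $z_k=\ri/k$. For $p=\infty$ we have $F(z)=\sqrt{z^2-1}$, and we take $z_k=1-1/k+\ri/k^2$.

For any probability measure $\lambda$,
\[
y|G_\lambda(x+\ri y)|\leq\lambda([x-\sqrt y,x+\sqrt y])+\sqrt y.
\]
As $y\to0$, the supremum over $x$ of the right side tends to the largest mass of an atom of $\lambda$. Along $z_k$ we have $\Im\omega_j\to0$, and $\kappa$ has no atoms. Therefore $\Im\omega_2/|F|=\Im\omega_2\,|G_\kappa(\omega_2)|\to0$. By \eqref{e:sub},
\[
\Im\omega_1\,|G_\nu(\omega_1)|\geq\frac{\Im F-\Im\omega_2}{|F|}\to1.
\]
So $\nu$ has an atom of mass $1$, a contradiction.

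\emph{The case $1<p<\infty$.} Now \eqref{e:ull} is even, continuous and positive at $0$. Hence $F(\ri y)\to\ri b$ as $y\to0$, with $0<b<\infty$. Since $\kappa$ is compactly supported, $\omega_2(\ri y)$ stays bounded, and by \eqref{e:sub} so does $\omega_1(\ri y)$. Along a sequence $y_k\to0$ they converge to points $a_2$ and $a_1$ with $a_1+a_2=\ri b$.

If $a_2$ were real, then $\Im a_1=b$ and $F_\nu(a_1)=\ri b$, which contradicts $\Im H_\nu>0$. In the same way $a_1$ is not real. So both lie in $\bC^+$, with $H_\nu(a_1)=a_2$ and $H_\kappa(a_2)=a_1$.

The map $H_\kappa$ is not a M\"obius transformation, since $\kappa$ is not finitely supported. The Schwarz--Pick lemma then gives $|(H_\kappa\circ H_\nu)'(a_1)|<1$. By the implicit function theorem, the equation
\[
\omega=z+H_\kappa(z+H_\nu(\omega))
\]
has a unique solution $\omega(z)$ near $a_1$ for $z$ in a small disc around $0$, and this solution is analytic. By \eqref{e:sub}, it coincides with $\omega_1$ near $\ri y_k$ for large $k$, and hence on the upper half of the disc.

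Thus $G_{u_p}=G_\nu\circ\omega_1$ continues analytically across $0$. By Stieltjes inversion, $\varphi_p$ is real analytic near $0$. This contradicts Lemma \ref{l:ull}.
\end{proof}

\appendix
\section{Proofs from Section \ref{s:prel}}\label{a:proofs}

We use the standard fact that any subset of the unit ball of an $m$-dimensional real normed space contains an $\eta$-net with at most $(1+2/\eta)^m$ points.

\begin{proof}[Proof of Lemma \ref{l:net}]
Write $X=\sum_{j\geq0}X_j$, where $X_j$ carries the singular values with index in $(2^{-j-1}\delta N,2^{-j}\delta N]$. Then
\[
\rank X_j\leq k_j=\lfloor2^{-j}\delta N\rfloor,\qquad\|X_j\|_\infty\leq R_j=2^{(j+1)/r}R.
\]
Factor $X_j=R_jPQ^*$, where $P,Q$ are $N\times k_j$ contractions. Let $\eta_j=2^{-j-2}\eta$. Nets of precision $\eta_j/(2R_j)$ for $P$ and $Q$ approximate $X_j$ within $\eta_j$, using at most $(1+4R_j/\eta_j)^{4Nk_j}$ matrices. So $\cS_r(\delta,R)$ is covered by operator norm balls of radius $\eta/2$, and the logarithm of their number is at most
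\[
4\delta N^2\sum_{j\geq0}2^{-j}\log(1+4R_j/\eta_j)\leq C_r\delta N^2\log(2+R/\eta).
\]
Choose one point of $\cS_r(\delta,R)$ in each ball which meets it.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:clean}]
We may decrease $r$, so assume $r\leq\min(q,1)$. If a translate $Y+\eps K_q+\cN_\delta$ meets $\cX$, then $Y\in Y'+\cN_\delta$ for some $Y'\in\cX+\eps K_q$. Every $X\in\cX$ in this translate can therefore be written
\[
X=Y'+Z+X'+X'',\qquad\|Z\|_q\leq\eps,\quad\|X'\|_\infty\leq2\delta,\quad\rank X''\leq2\delta N.
\]
The matrices $X,Y',Z,X'$ are bounded in $\|\cdot\|_r$, hence so is $X''$. Thus $X''\in\cS_r(2\delta,C\delta^{-1/r})$. Lemma \ref{l:net} gives a $\delta$-net of this set with at most $e^{C\delta\log(1/\delta)N^2}$ points. Add these points to each $Y'$, and note that $\eps K_q+3\delta K_\infty\subset\eps'K_q$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:random}]
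Take an $\eta$-net in $\cX$ with at most $(1+2R/\eta)^d$ points, and independent copies $Y_1,\dots,Y_m$ of $Y$. A given point of the net is missed by all the sets $Y_i+E$ with probability at most $e^{-\alpha m}$. If $\alpha m>d\log(1+2R/\eta)$, then with positive probability no point of the net is missed.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:free}]
A perturbation of rank $\eta N$ changes the distribution function of $\mu_X$ by at most $\eta$, and $\boxplus$ is weakly continuous \cite{BV93}. Replacing the singular values above a large threshold by $0$, we may therefore assume that $A_N,B_N$ are uniformly bounded.

Then $\bE\mu_{A_N+g\cdot B_N}\to\mu\boxplus\nu$ by asymptotic freeness \cite{Voi,CS}. In the non-self-adjoint cases we also use that, for sums of free $R$-diagonal elements, the symmetrized singular value distributions combine by $\boxplus$ \cite{HL}.

Up to a perturbation of rank two, we may take the Haar matrices in $SO(N)$ or $SU(N)$. For a Lipschitz function $f$, the map $g\mapsto\int f\,\rd\mu_{A_N+g\cdot B_N}$ is $O(N^{-1/2})$-Lipschitz for the unnormalized Hilbert--Schmidt distance. By concentration on these groups \cite[Theorem 4.4.27]{AGZ}, it deviates from its mean by more than $\eta$ with probability at most $2e^{-c\eta^2N^2}$. A weak neighborhood of $\mu\boxplus\nu$ contains one defined by finitely many such $f$, and the lemma follows.
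\end{proof}

\end{document}
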